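\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\beta_{\rm eff}}

\begin{document}

\title{Large-$x$ exponent of the pion from lattice QCD and experimental data\\ without a parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how the effective exponent $\be(x)$ of the pion's valence quark distribution is constrained when no functional form is assumed.
A sum rule turns lattice Mellin moments into exact weighted averages of $\be$, and gives a closed-form estimator of the endpoint exponent with an exact remainder.
Given a bound on the $r$th derivative of $x\be$, we characterize the exact band of exponents allowed by lattice moments and measured values of the distribution: its edges are attained within an explicit finite-parameter family.
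With $N$ moments the error of the estimator falls as $N^{-2r}$, compared with $N^{-1}$ for the moment estimator in use, and we prove that no method has a better worst-case rate.
Published moments at the physical pion mass give an average $\be$ of $1.29(16)$ at $\mu=2$~GeV, with weight $x^2q_v$.
They allow a $(1-x)^2$ endpoint only if the curvature of $x\be$ exceeds a sharp threshold, about $6.9$ at their central values.
\end{abstract}

\maketitle

\section{Introduction}

The pion is both the pseudo-Goldstone boson of QCD and its simplest bound state of light quarks.
The way in which one quark can carry nearly all of its momentum is therefore a basic test of our understanding of the strong interaction.

The valence parton distribution function (PDF) is known experimentally mainly from Drell-Yan (DY) production~\cite{DY}, and its falloff $(1-x)^\beta$ at large momentum fraction $x$ remains disputed.
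Perturbative counting rules suggest $\beta\approx2$~\cite{counting}, while fits give values from about 1 to above 2, depending on the treatment of threshold logarithms~\cite{resum}.

Lattice QCD provides independent information.
Barry {\it et al.}~\cite{Barry22} fitted experimental data together with reduced Ioffe time pseudo-distributions (Rp-ITDs) and current-current (CC) correlators, and found an effective exponent $\be\approx1.0$--$1.2$.
A later fit that includes lattice moments gives $1.16(4)$ for $0.7\le x\le0.95$~\cite{Barry25}.
Higher moments are now available from local operators~\cite{ETMC}, nonlocal operators~\cite{Miller} and the gradient flow~\cite{Francis}, and fits to them have also been used to argue for $\beta>2$~\cite{Lu}.

Each of these exponents comes from a template, and its error does not include the effect of that choice.
The effect can be large: in Ref.~\cite{ETMC} one additional parameter moves $\beta$ from $0.68(16)$ to $0.14(17)$.
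Courtoy and Nadolsky showed that different endpoint powers can mimic one another~\cite{CN}.
Gaussian process~\cite{Karur} and Tikhonov~\cite{Zheng} reconstructions replace the template by a prior or a penalty, without a guaranteed error on the exponent.
Positivity bounds constrain moments and smeared densities~\cite{positivity}, which are linear in the distribution, whereas $\be$ is not.
The closest template-free result is the estimator of Gao {\it et al.}~\cite{Gao}, which is built from ratios of moments of order $N$ and has corrections of order $1/N$.

In this work we replace the template by a single stated bound on how fast $x\be(x)$ can vary, and solve the resulting problem.
We obtain an estimator with an exact remainder, the exact allowed band for $\be(x)$, and the optimal rate at which more moments can determine $\beta$.
The tools are classical.
Integration by parts against a logarithmic derivative underlies Pearson's method of moments and score matching~\cite{Pearson}.
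Zero counting and extremal splines come from the theory of Chebyshev systems and of optimal recovery for linear data~\cite{KS}.
Here the data depend nonlinearly on the function to be recovered, and to our knowledge the three theorems below are new.
We do not perform a new global fit, and our numerical intervals are wider than those of Refs.~\cite{Barry22,Barry25}.

Section~\ref{s.frame} describes the observables and derives two basic identities.
Section~\ref{s.res} contains the theorems and their application to published lattice moments.
We conclude in Sec.~\ref{s.con}.

\section{Analysis framework}\label{s.frame}

We work at a fixed scale in the $\overline{\rm MS}$ scheme and write $q$ for the valence PDF.
Its moments are $m_k=\int_0^1dx\,x^kq(x)$, with $m_0=1$.
Integrals without limits run over $[0,1]$.

\subsection{Experimental observables}

At leading order, and where valence annihilation dominates, the DY cross section measures $q$ at one value of $x$.
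We accordingly represent experiment by $M\ge0$ values $q(\bar x_1),\dots,q(\bar x_M)$, with $0<\bar x_l<1$.
Beyond leading order this presumes that the hard coefficient has been unfolded, and the uncertainty of that step belongs to the input.

\subsection{Lattice observables}

At leading twist, the real part of the Rp-ITD at Ioffe time $\nu$ and separation $z$ is~\cite{KOZ}
\begin{equation}
{\rm Re}\,\mathfrak M(\nu,z^2)=\sum_{k\ {\rm even}}\frac{(i\nu)^k}{k!}\,\mathcal C_k(z^2\mu^2)\,m_k ,
\label{e.ope}
\end{equation}
with perturbative coefficients $\mathcal C_k$.
The CC correlators of Ref.~\cite{Barry22} likewise determine even moments.
Odd moments come from the imaginary part, from local operators or from the gradient flow, and are identified with valence moments when the connected antiquark contribution is neglected.
We take the lattice input to be a set of moments of orders $0=\ell_0<\ell_1<\dots<\ell_N$, whose errors include the lattice systematic effects.

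\subsection{Methodology}

The effective exponent is $\be=\partial\ln q/\partial\ln(1-x)$.
It is singular at $x=0$, so we use
\begin{equation}
R(x)\equiv x\,\be(x)=-x(1-x)\,\frac{q'(x)}{q(x)} .
\label{e.R}
\end{equation}
Throughout, a PDF is a positive function on $(0,1)$ for which $R$ is continuous on $[0,1]$, with $\alpha\equiv-R(0)>-1$ and $\beta\equiv R(1)>-1$.
The form $x^\alpha(1-x)^\beta$ corresponds to a straight line, $R=\beta x-\alpha(1-x)$.
Any other shape appears as curvature of $R$.

For a polynomial $P$, integration by parts gives the sum rule
\begin{equation}
\int dx\,R\,q\,P=\int dx\,q\,\big[x(1-x)P\big]' .
\label{e.sum}
\end{equation}
There are no boundary terms, because $x(1-x)q$ vanishes as a power at both ends.
The right-hand side is a combination of moments.
In particular, $P=x^{k-1}$ gives
\begin{equation}
\langle\be\rangle_k\equiv\frac{\int dx\,x^kq\,\be}{\int dx\,x^kq}=k\,\frac{m_{k-1}}{m_k}-k-1 .
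\label{e.avg}
\end{equation}

The second identity relates any two PDFs that describe the same lattice data.

\begin{lemma}
If two different PDFs share the $N+1$ moments $m_{\ell_j}$, then the difference of their functions $R$ changes sign at least $N$ times in $(0,1)$.
\end{lemma}

\begin{proof}
Suppose $q-\tilde q$ changes sign at only $k\le N$ points.
Some nonzero combination of $x^{\ell_0},\dots,x^{\ell_k}$ vanishes at those points, and by Descartes' rule of signs it changes sign there and nowhere else in $(0,1)$.
Its integral against $q-\tilde q$ is nonzero, which contradicts the equality of the moments.
Hence $\ln(q/\tilde q)$ changes sign at least $N+1$ times.
Its derivative, $(\tilde R-R)/[x(1-x)]$, then changes sign at least $N$ times.
\end{proof}

\section{QCD analysis results}\label{s.res}

\subsection{Endpoint exponent from lattice moments}

The moments $m_0,\dots,m_{2n-1}$ fix the $n$-point Gauss quadrature of the weight $q$.
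It has nodes $1>x_1>\dots>x_n>0$ and weights $w_i>0$, and is exact for polynomials of degree at most $2n-1$~\cite{Szego}.
For $1\le r\le n$, let $L_1,\dots,L_r$ be the Lagrange polynomials of degree $r-1$ on the $r$ largest nodes, and define
\begin{equation}
W(x)=\prod_{i>r}(x-x_i)^2,\qquad
P_{n,r}(x)=W(x)\sum_{i\le r}\frac{L_i(1)\,L_i(x)}{w_i\,W(x_i)} .
\end{equation}
Our estimator is
\begin{equation}
\beta_{n,r}=\int dx\,q\,\big[x(1-x)P_{n,r}\big]' .
\label{e.est}
\end{equation}
The polynomial multiplying $q$ has degree at most $2n-r$, so $\beta_{n,r}$ is an explicit function of the same moments.

\begin{theorem}\label{t.1}
If $R$ is $r$ times differentiable in $(0,1)$, then for some $\xi\in(0,1)$
\begin{equation}
\beta=\beta_{n,r}+\frac{R^{(r)}(\xi)}{r!}\prod_{i=1}^r(1-x_i).
\label{e.main}
\end{equation}
\end{theorem}

\begin{proof}
Use the scalar product $(f,g)=\int dx\,Wq\,fg$, and let $\omega=\prod_{i\le r}(x-x_i)$.
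The polynomials $WL_iL_j$ and $W\omega L_i$ have degree at most $2n-1$, so the quadrature gives
\begin{equation}
(L_i,L_j)=w_iW(x_i)\,\delta_{ij},\qquad(\omega,L_i)=0 .
\end{equation}
The orthogonal projection of $R$ on polynomials of degree below $r$ is therefore $\Pi R=\sum_iL_i\,(L_i,R)/(L_i,L_i)$.
By Eq.~\eqref{e.sum}, $(\Pi R)(1)=\int dx\,RqP_{n,r}=\beta_{n,r}$.

Set $g=R-\Pi R-A\omega$, with $A=(\beta-\beta_{n,r})/\omega(1)$, so that $g(1)=0$.
The function $g$ is orthogonal to every polynomial of degree below $r$.
It has at least $r$ zeros in $(0,1)$, since otherwise such a polynomial could match its sign everywhere.
With the zero at $x=1$, Rolle's theorem gives a point where $g^{(r)}(\xi)=R^{(r)}(\xi)-r!\,A=0$.
\end{proof}

The coefficient of the remainder is itself measured.
If $R^{(r)}$ has a definite sign, $\beta_{n,r}$ is a one-sided bound on $\beta$, however large the derivative may be.
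For $r=1$ the weight $qP_{n,1}$ is a probability density with mean $x_1$.
Jensen's inequality then gives $|\beta-\beta_{n,1}|\le\Omega(1-x_1)$ whenever $|R(x)-\beta|\le\Omega(1-x)$ with $\Omega$ concave.
This covers endpoint terms such as $(1-x)\ln(1-x)$.

Even moments, as provided by Eq.~\eqref{e.ope}, are the ordinary moments of $q(\sqrt y)/(2\sqrt y)$ in the variable $y=x^2$.
For this density, Eq.~\eqref{e.R} becomes $S=[(1+x)R+1-x^2]/2$, and $S=\beta$ at $y=1$.
Theorem~\ref{t.1} thus holds with $m_k\to m_{2k}$ and $R^{(r)}\to d^rS/dy^r$.

The theorem also shows how the two kinds of data complement each other.
Suppose experiment supplies the contribution of $x<x_0$ to the moments.
Subtracting it leaves the moments of the weight $(x-x_0)q$ on $[x_0,1]$.
The proof applies to this weight, with $P\to(x-x_0)P$ in Eq.~\eqref{e.sum}.
The nodes and $\xi$ now lie above $x_0$, so the product in Eq.~\eqref{e.main} is less than $(1-x_0)^r$, and no bound on $R^{(r)}$ is needed below $x_0$.

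\subsection{Combined analysis with experimental data}

We now ask which values of $\be(x)$ the data allow.
Let $N\ge2$ and $1\le r\le N$.
Let $\mathcal Q$ be the set of PDFs that reproduce the $N+1$ moments and the $M$ experimental values, and for which $R^{(r-1)}$ is absolutely continuous on $[0,1]$, with
\begin{equation}
K_-(x)\le R^{(r)}(x)\le K_+(x).
\label{e.class}
\end{equation}
Here $K_-<K_+$ are given functions in $L^p$ for some $p>1$.
They may be constants.
For $r=1$ they may also be chosen to admit $\sqrt x$ and $(1-x)\ln(1-x)$ terms in $R$.

We say that a PDF is \emph{saturated with $s$ switches} if $[0,1]$ splits into at most $s+1$ intervals, on which $R^{(r)}$ equals $K_+$ and $K_-$ alternately.
Such a PDF is specified by its normalization, $r$ integration constants and the switching points.

\begin{theorem}\label{t.2}
Suppose $\mathcal Q$ is not empty, and let $0<x_*\le1$.

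(a) The maximum and the minimum of $\be(x_*)$ over $\mathcal Q$ exist.
Each is attained by a saturated PDF with $N+1-r$ switches if $M=0$, and with $N+2M+2-r$ switches if $M>0$.

(b) For $M=0$ and $x_*=1$, $N-r$ switches suffice.
Conversely, any member of $\mathcal Q$ that is saturated with $N-r$ switches maximizes $\beta$ if its last interval has $R^{(r)}=K_+$, and minimizes $\beta$ if it has $R^{(r)}=K_-$.
\end{theorem}

\begin{proof}
We treat the maximum; the minimum follows by reversing signs.
Describe a PDF by $u=R^{(r)}$ and the vector $\bm v=\big(\ln q(\tfrac12),R(0),\dots,R^{(r-1)}(0)\big)$.

\emph{Compactness.}
Fix $\tilde q\in\mathcal Q$.
By the Lemma, for any $q\in\mathcal Q$ the function $R-\tilde R$ has at least $r$ zeros.
Each of its derivatives of order below $r$ therefore has a zero, and is bounded by $\int dx\,(K_+-K_-)$.
The functions $R$ are thus uniformly bounded and uniformly H\"older continuous.
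Integrating Eq.~\eqref{e.R} gives $q=\mathcal N x^\alpha(1-x)^\beta h(x)$, with $h$ between two fixed positive constants.

If $\alpha$ or $\beta$ approached $-1$ along a sequence in $\mathcal Q$, then $m_0=1$ would force $\mathcal N\to0$.
All the weight would move to $x=0$ and $x=1$, so that $m_{\ell_1}-m_{\ell_2}\to0$.
This difference is a fixed positive number.
Hence $\alpha,\beta\ge-1+2\epsilon$ and $|\bm v|\le v_0$ on $\mathcal Q$, for some $\epsilon>0$ and $v_0$.

Let $\mathcal B$ be the set of $(\bm v,u)$ that obey Eq.~\eqref{e.class}, $|\bm v|\le v_0+1$ and $\alpha,\beta\ge-1+\epsilon$.
It is weakly sequentially compact in $\mathbb R^{r+1}\times L^p$.
Weak convergence implies uniform convergence of $R$, and hence convergence of all the data.

\emph{Penalized problem.}
Let $E$ be the sum of the squared deviations from the data.
For $\eta>0$, maximize over $\mathcal B$ the quantity
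\begin{equation}
J=R(x_*)-E/\eta+\eta\,m_{\ell_N+1},
\end{equation}
where the last term is omitted if $M=0$.
Comparison with the members of $\mathcal Q$ shows that, as $\eta\to0$, the maximizers have $E\to0$, and that a subsequence converges to a maximizer of $R(x_*)$ in $\mathcal Q$.
Along it, the auxiliary constraints on $\bm v$, $\alpha$ and $\beta$ are eventually inactive.
Saturation with $s$ switches survives the limit, because the switching points have a convergent subsequence.
It is therefore enough to prove saturation for the maximizers of $J$.

The first variation is $\delta J=\delta R(x_*)+\int d\tau\,q\,\delta\ln q$.
Here $d\tau$ consists of $P\,dx$ and point masses at the $\bar x_l$, and $P$ is a combination of the powers whose moments appear in $J$.
The polynomial $P$ is not zero.
For $M>0$ it contains the term $\eta x^{\ell_N+1}$, and for $M=0$ a constant shift of $R$ would otherwise increase $J$.
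By Descartes' rule, $\tau$ changes sign at most $Z$ times, where $Z=N$ for $M=0$ and $Z=N+1+2M$ for $M>0$.

Let $F(x)=\int_0^xd\tau\,q$.
Varying the normalization gives $F(1)=0$.
Integrating by parts and using Eq.~\eqref{e.R}, we find
\begin{equation}
\delta J=\int d\rho\;\delta R,\qquad d\rho=\Big[\delta(x-x_*)+\frac{F(x)}{x(1-x)}\Big]dx ,
\end{equation}
where the point mass has full weight also for $x_*=1$.
Varying the rest of $\bm v$ shows that $\rho$ annihilates the polynomials of degree below $r$.
Taylor's formula then gives $\delta J=\int dt\,\phi_r\,\delta u$, where
\begin{equation}
\phi_j(t)=\int_{x>t}d\rho(x)\,\frac{(x-t)^{j-1}}{(j-1)!} .
\end{equation}
At a maximum, $u=K_+$ where $\phi_r>0$ and $u=K_-$ where $\phi_r<0$.

\emph{Counting the switches.}
The function $F$ has at most $Z+1$ strictly monotone pieces, with its jumps included among them, and it vanishes at both ends.
It therefore has finitely many zeros and at most $Z-1$ sign changes.
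Away from $x_*$ we have $\phi_1'=-F/[t(1-t)]$, and $\phi_1(0)=0$.

For $x_*=1$, $\phi_1$ has at most $Z$ monotone pieces, and the first contains no sign change.
So $\phi_1$ changes sign at most $Z-1$ times.
For $x_*<1$, the jump at $x_*$ adds at most two pieces, but now also $\phi_1(1)=0$.
So $\phi_1$ changes sign at most $Z$ times.

For $2\le j\le r$, $\phi_j$ vanishes at both ends and $\phi_j'=-\phi_{j-1}$.
Each step in $j$ thus removes at least one sign change, and every $\phi_j$ has finitely many zeros.
Hence $u$ is saturated with $Z+1-r$ switches, or with $Z-r$ if $x_*=1$.

\emph{Converse.}
Let $q_+\in\mathcal Q$ be saturated with $N-r$ switches and end on $K_+$.
For another $q\in\mathcal Q$, put $D=R_+-R$.
Number the intervals of $q_+$ from the right, so that $D^{(r)}\ge0$ on the odd ones and $D^{(r)}\le0$ on the even ones.

Suppose $D(1)<0$.
By the Lemma there are then $N+1$ points at which $D$ alternates in sign, with the rightmost value negative.
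Each differentiation preserves this pattern with one point fewer.
So $D^{(r)}$ alternates on $N-r+1$ successive sets of positive measure, and is negative on the rightmost one.
That set lies in an interval numbered 2 or higher, the next in one numbered 3 or higher, and so on.
This requires $N-r+2$ intervals, and there are only $N-r+1$.
Hence $D(1)\ge0$.
\end{proof}

In part (b) there are $N+1$ parameters and $N+1$ moments, so each end of the allowed interval for $\beta$ is found by solving a square system of equations.

Errors on the data require no new argument.
Theorem~\ref{t.2} applies to every attainable data vector in a confidence region $\chi^2\le\chi_0^2$.
The extremes of $\be(x_*)$ over all PDFs that obey Eq.~\eqref{e.class} and $\chi^2\le\chi_0^2$ therefore equal the extremes over the saturated family.
If the true PDF obeys Eq.~\eqref{e.class}, the resulting band contains the true $\be$ at all $x$ simultaneously, with at least the confidence level of the region.
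No narrower band contains all the admissible PDFs.

\subsection{How much can more lattice data achieve?}

Let $j_{b,i}$ denote the $i$th positive zero of the Bessel function $J_b$, and let $\|\cdot\|$ be the supremum norm on $[0,1]$.

\begin{theorem}\label{t.3}
(a) Choose $a,b>-1$ with $R(x)<bx-a(1-x)$ on $[0,1]$, which is always possible.
For fixed $r$ and $N=2n-1\to\infty$,
\begin{equation}
|\beta-\beta_{n,r}|\le\big(1+o(1)\big)\,\frac{\|R^{(r)}\|}{r!\,N^{2r}}\prod_{i=1}^rj_{b,i}^2 ,
\label{e.rate}
\end{equation}
where the $o(1)$ term depends only on $a$, $b$, $r$ and $N$.

(b) Let $q_0\propto x^\alpha(1-x)^\beta$ with $\beta\ge\max(\alpha,-\tfrac12)$, and let $K>0$.
There is a constant $c>0$, depending only on $\alpha$, $\beta$ and $r$, with the following property.
For all large $N$, some PDF $q_1$ has the same $m_0,\dots,m_N$ as $q_0$, satisfies $\|R_1^{(r)}-R_0^{(r)}\|\le K$, and has endpoint exponent $\beta+cKN^{-2r}$.
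\end{theorem}

\begin{proof}
(a) The ratio of $q$ to the Jacobi weight $x^a(1-x)^b$ is increasing.
By Markov's theorem, each Gauss node of $q$ then exceeds the corresponding Jacobi node (Theorem 6.12.2 of Ref.~\cite{Szego}).
The $i$th largest Jacobi node lies at a distance $(1+o(1))\,j_{b,i}^2/(4n^2)$ from 1 (Theorem 8.1.2 there).
Inserting this in Eq.~\eqref{e.main} gives Eq.~\eqref{e.rate}.

(b) Below, $C$ denotes constants that depend only on $\alpha$, $\beta$ and $r$.
Put $\Delta=cKN^{-2r}$ and
\begin{equation}
\psi(x)=\big[1-N^2(1-x)\big]_+^{r+1},\qquad
\hat q=q_0\exp\Big[-\Delta\int_0^x\frac{dt\,\psi(t)}{t(1-t)}\Big].
\end{equation}
Then $\hat R=R_0+\Delta\psi$.
The exponential differs from 1 only for $1-x<N^{-2}$, where its argument is at most $C\Delta\,|\ln[N^2(1-x)]|$ in magnitude.
Hence $\int dx\,|q_0-\hat q|\le C\Delta N^{-2\beta-2}$.

The orthonormal polynomial of degree $k$ for the weight $q_0$ is bounded by $C(k+1)^{\beta+1/2}$ (Theorem 7.32.1 of Ref.~\cite{Szego}).
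By the Cauchy-Schwarz inequality, every polynomial of degree at most $N$ obeys $\|P\|^2\le\kappa\int dx\,q_0P^2$, with $\kappa=CN^{2\beta+2}$.
Thus $\vartheta\equiv\kappa\int dx\,|q_0-\hat q|\le C\Delta$, and $\vartheta\le\frac14$ for large $N$.

Define a polynomial $p$ of degree at most $N$ by requiring
\begin{equation}
\int dx\,\hat q\,p\,P=\int dx\,(q_0-\hat q)\,P
\end{equation}
for all $P$ of degree at most $N$.
Taking $P=p$ gives $(1-\vartheta)\|p\|^2\le\vartheta\|p\|$, so $\|p\|\le2\vartheta\le\frac12$.
The function $q_1=\hat q\,(1+p)$ is therefore positive and has the required moments.
Moreover,
\begin{equation}
R_1=R_0+\Delta\psi-\frac{V}{1+p},\qquad V=x(1-x)p',
\end{equation}
so $R_1(1)=\beta+\Delta$.

For $f$ of degree at most $N$, the inequalities of Markov and Bernstein~\cite{BE} give $\|f'\|\le2N^2\|f\|$ and $\|\partial_\theta^jf\|\le N^j\|f\|$, where $x=(1+\cos\theta)/2$.
Since $x(1-x)f''=\partial_\theta^2f-\frac12(1-2x)f'$, we also have $\|x(1-x)f''\|\le2N^2\|f\|$.
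Apply these bounds to
\begin{equation}
V^{(j)}=x(1-x)p^{(j+1)}+j(1-2x)p^{(j)}-j(j-1)p^{(j-1)} .
\end{equation}
For $1\le j\le r$, the $j$th derivatives of both $V$ and $1/(1+p)$ are bounded by $C\Delta N^{2j}$.
In addition, $\|V\|\le CN\Delta\le1$ for large $N$.
Leibniz's rule and $\|\psi^{(r)}\|\le CN^{2r}$ now give $\|R_1^{(r)}-R_0^{(r)}\|\le C\Delta N^{2r}=CcK$.
Take $c=1/C$.
\end{proof}

Any method returns the same answer for $q_0$ and $q_1$, and so errs by at least $\frac12cKN^{-2r}$ on one of them.
Since $R_1\to R_0$ uniformly, both satisfy the hypothesis of part (a) with fixed $a$ and $b$.
The rate of Eq.~\eqref{e.rate} is therefore optimal.
Already for $r=1$ it is the square of the rate of Ref.~\cite{Gao}.

Some restriction such as Eq.~\eqref{e.class} is unavoidable.
At fixed $N$, shrinking the support of $\psi$ permits any $\Delta>0$, which is the mimicry of Ref.~\cite{CN}.

The same pair of PDFs limits what can be gained from precise data at low momentum, which dominate the lattice constraint in Ref.~\cite{Barry22}.
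By Eq.~\eqref{e.ope}, their Rp-ITDs differ by at most $\sum_{k>N}|\mathcal C_k|\nu^k/k!$.
At fixed perturbative order, $\mathcal C_k$ grows only as a power of $\ln k$.
On a fixed range of $\nu$ and $z$ the difference falls below $\varepsilon$ once $N$ is of order $\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$.
Data of accuracy $\varepsilon$ thus cannot guarantee an error on $\beta$ below a constant times $K[\ln\ln(1/\varepsilon)/\ln(1/\varepsilon)]^{2r}$.

\subsection{Application to current lattice data}

The best-determined moments are $m_1$ and $m_2$.
For $n=r=2$, Eqs.~\eqref{e.est} and \eqref{e.main} read
\begin{equation}
\beta=\beta_{2,2}+\Gamma\,R''(\xi),\qquad
\beta_{2,2}=\frac{(1-m_1)(m_1-m_2)}{m_2-m_1^2}-1 ,
\label{e.22}
\end{equation}
with $\Gamma=\frac12(1-x_1)(1-x_2)$.
The quadrature relation $m_2-(x_1+x_2)m_1+x_1x_2=0$ gives $2\Gamma=1-m_2/m_1-x_1x_2(1/m_1-1)$.
Even without $m_3$, we therefore have $0<\Gamma<\Gamma_{\max}\equiv\frac12(1-m_2/m_1)$.

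\begin{table}
\caption{Equations~\eqref{e.avg} and \eqref{e.22} evaluated on published moments at $\mu=2$~GeV.
The nonlocal inputs, $m_1=0.2510(54)$ and $m_2=0.1320(58)$, are taken as compiled in Ref.~\cite{Zheng}.
The flow calculation gives only ratios, and for $\beta_{2,2}$ we use the local $m_1$, as in Ref.~\cite{Zheng}.
Input errors are propagated to first order and treated as independent.
The error on the local $\langle\be\rangle_2$ is rounded up.}
\label{t.num}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Method & $m_\pi$ (MeV) & $m_1$ & $m_2/m_1$ & $\langle\be\rangle_2$ & $\beta_{2,2}$ & $\Gamma_{\max}$\\ \hline
Local~\cite{ETMC} & 140 & 0.2194(22) & 0.466(16) & 1.29(16) & 0.69(16) & 0.267\\
Nonlocal~\cite{Miller} & 260 & 0.2510(54) & 0.526(26) & 0.80(19) & 0.29(20) & 0.237\\
Flow~\cite{Francis} & 411 & --- & 0.433(14) & 1.62(15) & 1.07(19) & 0.284\\
\end{tabular}
\end{ruledtabular}
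\end{table}

Table~\ref{t.num} lists the results.
The three calculations use different pion masses and differ by more than their errors, so we do not average them.

The averages $\langle\be\rangle_2$ involve neither a template nor a derivative bound.
A PDF with $\be\ge2$ at all $x$ would have $m_2/m_1\le0.4$.
The local result exceeds this by $4.1$ standard deviations and the flow result by $2.4$.
A positive connected antiquark contribution to $m_1$ would strengthen both statements.
The weight $x^2q$ has mean $m_3/m_2=0.64(5)$~\cite{Francis}, so these averages probe intermediate and large $x$ rather than the endpoint.

At the endpoint, $\beta_{2,2}$ equals the exponent of the two-parameter form matched to $m_1$ and $m_2$, and Eq.~\eqref{e.22} supplies the error of that familiar fit.
If $R$ is concave, $\beta_{2,2}$ is an upper bound.
An additional factor $1+\gamma x$ gives $R''=2\gamma(1+\gamma)/(1+\gamma x)^3$, which is negative at the value $\gamma=-0.816$ of Ref.~\cite{ETMC}.
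This explains the direction of the shift from $0.68$ to $0.14$ found there.

Conversely, for the central local moments, $m_1=0.2194$ and $m_2=0.1021$, Eq.~\eqref{e.22} shows that $\beta\ge2$ requires $R''>4.8$ somewhere.
The sharp threshold follows from the saturated PDFs of Theorem~\ref{t.2}(b).
For $N=r=2$ and constant $K_\pm$ they have no switches, and the one with $\beta=2$ is
\begin{equation}
q_+\propto x^\alpha(1-x)^2e^{\lambda x},\qquad R_+''=2\lambda .
\end{equation}
Its moments are $I_k/I_0$, where
\begin{equation}
I_k=\sum_{j\ge0}\frac{\lambda^j/j!}{(\alpha+k+j+1)(\alpha+k+j+2)(\alpha+k+j+3)} .
\end{equation}
Equation~\eqref{e.sum} with $P=1$ gives $\alpha(1-m_1)=4m_1-1-\lambda(m_1-m_2)$.
Along this line, the series gives $I_1/I_0=0.2200$ at $\lambda=3.4$ and $0.2186$ at $\lambda=3.5$.
Both moments are thus matched at $\lambda\approx3.44$ and $\alpha\approx-0.67$.

For any other PDF with these moments and $R''\le2\lambda$, the difference $R_+-R$ is convex and changes sign twice.
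It is then positive at $x=1$, so $\beta<2$.
The smallest value of $\sup R''$ compatible with $\beta\ge2$ is therefore $2\lambda\approx6.9$.
The extremal PDF has $m_3\approx0.058$, in agreement with the measured $0.079(25)$~\cite{ETMC}.
These moments consequently cannot exclude the counting rule unless such a curvature is excluded on other grounds.

\section{Conclusion}\label{s.con}

We have determined what lattice moments and measured values of the valence PDF imply for the pion's large-$x$ exponent when no functional form is imposed.
Weighted averages of $\be$ follow exactly from the moments.
The endpoint exponent is given by a closed formula with an exact remainder, and converges at the optimal rate $N^{-2r}$.
Under a stated bound on one derivative of $x\be$, the full allowed band is traced by a finite-parameter family of saturated PDFs.

The value $\be\approx1.0$--$1.2$ of Ref.~\cite{Barry22}, which refers to the lower scale $\mu=1.27$~GeV, is conditional on its template.
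Our results replace that condition by an explicit and adjustable one.
Current lattice moments give an average exponent below 2 without any such condition.
At the endpoint they exclude $\beta=2$ only below a curvature threshold, which we have computed for the physical-mass data.

The derivative bound is an input and cannot be inferred from finitely many moments.
We have also represented experiment by values of the PDF rather than by cross sections with resummed hard coefficients.
A natural next step is a global fit of the saturated family to the DY, leading neutron and lattice data, with the band reported as a function of the bound.
The same results apply to the kaon and to any other positive PDF with power-law endpoints.

\end{document}
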